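\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\Gauss{{}_2F_1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Spherical functions]{Matrix valued spherical functions\\
associated to the real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed formula for every irreducible spherical function of
$(\Spin(n,1),\Spin(n))$, for all $n\ge3$ and all $K$-types. Each entry is a
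multiple series whose terms are explicit products, and also a finite sum of
Gauss functions with explicit coefficients. The formula is obtained by putting
the Gelfand--Tsetlin matrix of a boost in triangular form. Up to powers of the
variable, each entry is generically one generalized hypergeometric function of
a special kind when $n$ is odd, and a sum of at most two when $n$ is even. We
find their exact order. For $n=3$ this proves a conjecture of Gr\"unbaum,
Pacharoni and Tirao.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix a unimodular Lie group $G$, a compact subgroup $K$, and an irreducible
representation $(\tau,V_\tau)$ of $K$ with character $\xi_\tau$. A continuous
matrix valued function $\Phi$ on $G$ with $\Phi(e)=I$ is \emph{spherical of
type $\tau$} when
$$\Phi(g_1)\Phi(g_2)=\dim\tau\int_K\xi_\tau(k^{-1})\,\Phi(g_1kg_2)\,dk
\qquad(g_1,g_2\in G).$$
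We refer to \cite{GV} for the general theory. Gr\"unbaum, Pacharoni and Tirao
\cite[Theorem 6.8]{GPT} expressed the irreducible spherical functions of the
three dimensional hyperbolic space, of every type, through Gauss functions. Our
aim is to do this in every dimension.

From now on $n\ge3$, $G=\Spin(n,1)$ is connected, $K=\Spin(n)$, and
$$r=\lfloor n/2\rfloor,\qquad \rho=(n-1)/2.$$
Let $X$ be the generator of a boost, with roots $\pm1$, and let $M=\Spin(n-1)$
be its centralizer in $K$. We identify representations with their highest
weights. The restriction of $\tau$ to $M$ is multiplicity free. It consists of
the $\sigma$ whose entries are congruent to those of $\tau$ modulo $\ZZ$ and
satisfy
\begin{align*}
&\tau_1\ge\sigma_1\ge\tau_2\ge\dots\ge\tau_r\ge|\sigma_r| &&(n\text{ odd}),\\
&\tau_1\ge\sigma_1\ge\tau_2\ge\dots\ge\sigma_{r-1}\ge|\tau_r| &&(n\text{ even}).
\end{align*}
Up to equivalence, the irreducible spherical functions of type $\tau$ are the
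functions $\Phi_{\sigma,\nu}:G\to\End(V_\tau)$, with $\sigma\subset\tau$ and
$\nu\in\CC$, attached to the principal series (Section \ref{prelim}). Such a
function is determined by its values at $t^{X/2}=\exp(\frac12X\log t)$, $t>0$.
On each $M$-type $\sigma'\subset\tau$ the operator
$\Phi_{\sigma,\nu}(t^{X/2})$ is a scalar, which we call $\varphi(t)$. These
scalars are what has to be computed.

We attach the following numbers to $\tau,\sigma,\sigma'$. Let
$y_j=|\tau_j|+\rho-j$ for $1\le j\le r$, and for $1\le j<r$ let
$$c_j=\max(\sigma_j,\sigma_j')+\rho-j,\qquad d_j=\min(\sigma_j,\sigma_j')+\rho-j.$$
The last pair $(c_r,d_r)$ runs over a set $\cS$ with one or two elements. If
$n$ is odd, the only pair is given by $c_r\pm d_r=|\sigma_r\pm\sigma_r'|$. If
$n$ is even,
$$\cS=\begin{cases}
\{(-\frac12,0)\}&\text{if }\tau_r=0,\\
\{(-\frac12,0),\ (\frac12,0)\}&\text{if }\tau_r\in\ZZ\setminus\{0\},\\
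\{(0,\frac12),\ (0,-\frac12)\}&\text{if }\tau_r\in\frac12+\ZZ.
\end{cases}$$
For $\beta\in\RR^r$ write $[\beta]=\beta_1+\dots+\beta_r$. Inequalities between
vectors are understood coordinatewise. Given a pair in $\cS$, put
$b=r+[c-d]$ and
\begin{gather*}
f(u)=(u+\nu)\prod_{j=1}^r(u-c_j)(u-d_j),\qquad
\omega_y(u)=\prod_{j=1}^r(u-y_j)(u+y_j+1),\\
\Delta(y)=\prod_{j<k}(y_j-y_k)(y_j+y_k+1).
\end{gather*}
For $\alpha,\beta\in y+\ZZ^r$ with $c\le\beta\le y\le\alpha$ and
$\alpha_j<d_{j-1}$ ($2\le j\le r$), define
\begin{multline}\label{C}
C(\alpha,\beta)=\frac{\Delta(\alpha)}{\Delta(y)}
\prod_{j<k}(\beta_j+\beta_k+1)_{\alpha_j+\alpha_k-\beta_j-\beta_k}\\
\times\prod_{k=1}^r\Bigg(\prod_{\beta_k<u\le\alpha_k}
\frac{f(u)}{\prod_{j=1}^r(u-\beta_j)}
\prod_{\substack{\beta_k\le u\le\alpha_k\\u\ne y_k}}\frac1{\omega_y(u)}\Bigg).
\end{multline}
Here and in all such products $u$ runs through $y_1+\ZZ$. No denominator
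vanishes, because the intervals $[\beta_k,\alpha_k]$ are disjoint and lie in
$[-\frac12,\infty)$. Summing over all these $\alpha,\beta$, set
\begin{equation}\label{F}
F(z)=\sum_{\alpha,\beta}C(\alpha,\beta)\,(1-z)^{[\beta-c]}z^{[\alpha-\beta]},
\qquad \Psi(t)=t^{(\nu+b)/2}F(1-t).
\end{equation}
Only $\alpha_1$ is unbounded, and the ratio test in $\alpha_1$ gives
convergence for $|z|<1$.

\begin{thm}\label{main}
For every $n\ge3$, every $\tau\in\hat K$, all $\sigma,\sigma'\subset\tau$ and
every $\nu\in\CC$,
$$\varphi(t)=\frac1{\#\cS}\sum_{(c_r,d_r)\in\cS}\Psi(t)\qquad(0<t<2).$$
\end{thm}

The series can be summed in finite terms. Put
$$a=\nu+b+d_r,\qquad\gamma=2\tau_1+n-1,\qquad D=\gamma/2-b-d_r.$$
Then $D=y_1-c_1+\sum_{j<r}(d_j-c_{j+1}-1)$ is a nonnegative integer, and
$D\le\tau_1$ by \eqref{bdelta} below. The coefficient of $z^j$ in $F$ is the
finite sum
$$F_j=\sum_{[\alpha-\beta]\le j}(-1)^{j-[\alpha-\beta]}
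\binom{[\beta-c]}{j-[\alpha-\beta]}C(\alpha,\beta),$$
which is a polynomial in $\nu$.

\begin{thm}\label{hyper}
\textup{(i)} For every $\nu\in\CC$,
$$F(z)=\sum_{m=0}^{2D}B_m\,z^m\,\Gauss(a+m,b+m;\gamma+m;z),$$
where
$$B_m=\sum_{j=0}^m(-1)^{m-j}
\frac{(a+j)_{m-j}(b+j)_{m-j}}{(m-j)!\,(\gamma+j)_{m-j}}\,F_j.$$
With this expression for $F$, Theorem \ref{main} holds for all $t>0$.

\textup{(ii)} We have $F_j=\dfrac{(a)_j(b)_j}{j!\,(\gamma)_j}\,Q(j)$, where $Q$
is a polynomial of degree exactly $2D$ with coefficients in $\CC(\nu)$. Hence,
for all but finitely many $\nu$,
$$F(z)={}_{2D+2}F_{2D+1}\left(\begin{matrix}a,\,b,\,s_1+1,\dots,s_{2D}+1\\
\gamma,\,s_1,\dots,s_{2D}\end{matrix};z\right),$$
where $-s_1,\dots,-s_{2D}$ are the roots of $Q$ and $(s+1)_j/(s)_j$ stands for
$1+j/s$.
\end{thm}

The paper is arranged as follows. Section \ref{prelim} recalls the principal
series and the Gelfand--Tsetlin formulas. Section \ref{onevar} turns the
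Eisenstein integral into Euler integrals. The core of the argument is Section
\ref{operator}, where we triangularize a difference operator in $r$ variables
and compute its exponential. The two theorems are proved in Sections
\ref{proof1} and \ref{proof2}. Along the way we obtain the spherical functions
of every type of the spheres (Remark \ref{spheres}). Section \ref{examples}
gives examples and proves Conjecture 7.1 of \cite{GPT}. Section \ref{bisp}
treats the recursion in the spectral parameter, which is Conjecture 9.1 there.

The closest earlier work is the following. Arbitrary types for the three
dimensional sphere are treated in \cite{KPR} and \cite{PTZ}. For general $n$,
Tirao and Zurri\'an \cite{TZ} computed the spherical functions of the sphere
for the fundamental and the $M$-irreducible types, and symmetric tensors on
hyperbolic space are treated in \cite{CGP}. Heckman and van Pruijssen
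\cite{HP} describe the compact case, for every type, by matrix orthogonal
polynomials. Wolf \cite{W} gave an integral formula which is recursive in $n$,
and Section \ref{onevar} starts from that kind of integral. Neretin \cite{N}
showed that $K$-finite matrix elements arise from zonal functions by finitely
many operations. Buri\'c, Russo and Vichi \cite{BRV} generate the functions of
types with at most two rows by weight-shifting operators, and remark that they
know no general formula. We know of no earlier closed formula valid for all $n$
and $\tau$.

Our model is the formula of Gelfand and Graev \cite{GG} for the unitary groups,
and Lemma \ref{exp} is essentially their computation. Their method rests on a
Gauss decomposition that commutes with the smaller subgroup. The orthogonal
groups have no such decomposition, and Proposition \ref{triang} is our
substitute for it. For $r=1$ that proposition is the familiar action of the
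continuous dual Hahn operator on its Newton basis. Lemma \ref{inverse} is a
matrix inversion of the kind studied in \cite{ML} and \cite{S}.

We do not treat the quaternionic and octonionic hyperbolic spaces. There the
restriction from $K$ to $M$ has multiplicities, and our method does not apply
as it stands.

\section{Preliminaries}\label{prelim}

Let $v_0,\dots,v_n$ be the standard basis of $\RR^{n,1}$, with $v_0$ fixed by
$K$, and let $X$ interchange $v_0$ and $v_n$ and kill the other $v_j$. Let $N$
be the nilpotent subgroup on whose Lie algebra $\operatorname{ad}X=1$. The
principal series $U^{\sigma,\nu}$ acts by left translation on the functions
$\psi:G\to V_\sigma$ with
$$\psi(g\,m\exp(sX)\,n')=e^{-(\nu+\rho)s}\sigma(m)^{-1}\psi(g)
\qquad(m\in M,\ n'\in N).$$
If $\sigma\subset\tau$, then $\tau$ occurs once in $U^{\sigma,\nu}$, and
$\Phi_{\sigma,\nu}(g)$ is the compression of $U^{\sigma,\nu}(g)$ to this copy
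of $V_\tau$. By the subrepresentation theorem, every irreducible spherical
function of type $\tau$ is equivalent to one of these; see \cite{GV} and
\cite[Section 6]{GPT}.

We call $\nu$ \emph{integral} if $\nu=-\Lambda-\rho$ with
$\Lambda\in\tau_1+\ZZ_{\ge0}$. For such $\nu$ let $W=W_{\sigma,\nu}$ be the
irreducible finite dimensional $G$-module in which the smallest eigenvalue of
$X$ is $-\Lambda$, with eigenspace of $M$-type $\sigma$. Its highest weight is
$(\Lambda,\sigma)$, up to the sign of the last entry, so it contains $\tau$. If
$\mathrm{pr}$ is the projection onto that eigenspace, then
$w\mapsto(g\mapsto\mathrm{pr}(g^{-1}w))$ embeds $W$ in $U^{\sigma,\nu}$. So
$\Phi_{\sigma,\nu}$ is the spherical function of $W$.

The operator $X$ acts on $\Hom_M(V_{\sigma'},W)$. This space has an orthonormal
basis indexed by the $K$-types $\kappa$ of $W$ that contain $\sigma'$, and
\begin{equation}\label{diag}
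\varphi(t)=t^{X/2}(\tau,\tau).
\end{equation}
The matrix of $X$ is given by the Gelfand--Tsetlin formulas \cite{GT},
\cite[Chapter 18]{VK}; see also \cite[Section 2.1]{GKL} for their rational
form. We state them as follows. Put $\eta_j=\kappa_j+\rho-j$,
$\lambda_j=\sigma_j+\rho-j$ and $\mu_j=\sigma_j'+\rho-j$, and let
$e_1,\dots,e_r$ be the standard basis of $\ZZ^r$. The phases of the basis
vectors can be chosen so that $X$ is real symmetric and its only nonzero
off-diagonal entries are $X(\kappa,\kappa+e_i)=X(\kappa+e_i,\kappa)>0$. With
$u=\eta_i+1$,
\begin{equation}\label{GT1}
X(\kappa,\kappa+e_i)^2=
\frac{(\nu^2-u^2)\prod_j(u^2-\lambda_j^2)(u^2-\mu_j^2)}
{\chi(u)\prod_{j\ne i}(u^2-\eta_j^2)(u^2-(\eta_j+1)^2)}.
\end{equation}
Here $\chi(u)=u^2(4u^2-1)$ for odd $n$, and $\chi(u)=4$ for even $n$. The
diagonal of $X$ is zero for even $n$. For odd $n$ it is
\begin{equation}\label{GT2}
X(\kappa,\kappa)=\nu\prod_{j=1}^r\frac{\lambda_j\mu_j}{\eta_j(\eta_j+1)},
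\end{equation}
read as $0$ if $\eta_r=0$. The sign in \eqref{GT2} depends on how the modules
are labelled. It is the right one for our labels, since for $\Lambda=\frac12$
and $\sigma=\sigma'=(\frac12,\dots,\frac12)$ the formula gives $-\frac12$.

\section{Reduction to one variable}\label{onevar}

Let $k_\theta=\exp\theta Z\in K$ be the rotation in the plane of $v_{n-1}$ and
$v_n$. Let $P_\sigma$ be the projection of $V_\tau$ onto the $M$-type $\sigma$.
The eigenvalues of $-i\tau(Z)$ lie in $\{-\tau_1,-\tau_1+1,\dots,\tau_1\}$, so
we can write
$$T(\theta):=P_{\sigma'}\tau(k_\theta)P_\sigma=
\sum_{q=0}^{2\tau_1}T_q\,\sin^q(\theta/2)\cos^{2\tau_1-q}(\theta/2).$$
Let $\bar\sigma$ be $\sigma$ with the sign of $\sigma_r$ changed if $n$ is odd,
and let $\bar\sigma=\sigma$ if $n$ is even. Put
$\delta=\sum_j|\sigma_j-\sigma_j'|$ and
$\delta'=\sum_j|\bar\sigma_j-\sigma_j'|$. Going through the cases in the
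definition of $\cS$, one finds
\begin{equation}\label{bdelta}
b-\rho\in\{\delta,\delta+1\},\qquad b+2d_r-\rho\in\{\delta',\delta'+1\}.
\end{equation}
When $\cS$ has two elements, the two values of $b$ differ by $1$.

\begin{lem}\label{selection}
We have $T_q=0$ unless $\delta\le q\le2\tau_1-\delta'$. Moreover
$\tr(T_qT_{q'}^*)=0$ if $q+q'$ is odd.
\end{lem}
\begin{proof}
The element $Z$ lies in an $M$-submodule of $\mathfrak k$ isomorphic to
$\RR^{n-1}$. Every constituent of $\sigma\otimes\CC^{n-1}$ has highest weight
$\sigma$ or $\sigma\pm e_j$. Hence $P_{\sigma'}\tau(Z)^jP_\sigma=0$ for
$j<\delta$, and $T$ vanishes to order at least $\delta$ at $\theta=0$. Since
$\tau(k_\pi)P_\sigma=P_{\bar\sigma}\tau(k_\pi)$, it vanishes to order at least
$\delta'$ at $\theta=\pi$. This proves the first claim. For the second, choose
$m\in M$ with $\mathrm{Ad}(m)Z=-Z$. Then
$\tau(m)T_q\tau(m)^{-1}=(-1)^qT_q$.
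\end{proof}

\begin{prop}\label{euler}
There is a Hermitian matrix $(w_{q,q'})$, independent of $\nu$ and supported on
$\delta\le q,q'\le2\tau_1-\delta'$, $q\equiv q'\pmod2$, such that
$$\varphi(t)=\sum_{q,q'}w_{q,q'}\,t^{(\nu+\rho+q')/2}\,
\Gauss\Big(\nu+\rho+\tau_1,\ \rho+\frac{q+q'}2;\ \gamma;\ 1-t\Big).$$
In particular, the Taylor coefficients of $\varphi$ at $t=1$ are polynomials in
$\nu$.
\end{prop}
\begin{proof}
The copy of $V_\tau$ in $U^{\sigma,\nu}$ consists of the functions whose
restriction to $K$ is $P_\sigma\tau(k)^{-1}v$, $v\in V_\tau$. Writing
$g^{-1}k\in k'\exp(hX)N$ with $k'\in K$, we get
$$\Phi_{\sigma,\nu}(g)=\frac{\dim\tau}{\dim\sigma}\int_K
e^{-(\nu+\rho)h}\,\tau(k)P_\sigma\tau(k')^{-1}\,dk.$$
Take $g=t^{X/2}$ and $k=m_1k_\theta m_2$, with $m_1,m_2\in M$ and
$0\le\theta\le\pi$. Put $x=\sin^2(\theta/2)$ and $z=1-t$. Letting $g^{-1}k$ act
on the $N$-fixed vector $v_0+v_n$ gives $k'=m_1k_{\theta'}m_2$ and
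$$e^h=t^{-1/2}(1-zx),\qquad \sin^2\frac{\theta'}2=\frac{tx}{1-zx},\qquad
\cos^2\frac{\theta'}2=\frac{1-x}{1-zx}.$$
Now take the trace against $P_{\sigma'}$. Up to a positive constant that does
not depend on $\nu$, the function $\varphi(t)$ equals
$$t^{(\nu+\rho)/2}\int_0^1\tr\big(T(\theta)T(\theta')^*\big)\,
(1-zx)^{-\nu-\rho}\,\big(x(1-x)\big)^{\rho-1}dx.$$
Insert the expansion of $T$. Each term is an Euler integral, and $w_{q,q'}$ is
$\tr(T_qT_{q'}^*)$ times a positive number depending only on $q+q'$. Lemma
\ref{selection} gives the support.
\end{proof}

\section{The difference operator}\label{operator}

This section does not involve the group. Let $c_1,\dots,c_r,d_0,\dots,d_r$ be
real numbers, all except $d_r$ congruent modulo $\ZZ$, such that
\begin{equation}\label{hyp}
d_0>c_1\ge d_1>c_2\ge\dots\ge d_{r-1}>c_r\ge-\tfrac12,\qquad|d_r|<c_r+1.
\end{equation}
Put $\nu=-d_0$ and define $b$ and $f$ as in the introduction; $[d]$ does not
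include $d_0$. The letters $y,\alpha,\beta$ now range over the finite box
$$\cB=\{y\in c+\ZZ^r:\ c_j\le y_j<d_{j-1}\text{ for }1\le j\le r\}.$$
Until Proposition \ref{entry} we assume that $c_r\notin\{0,-\frac12\}$.

Let $J$ be the symmetric matrix indexed by $\cB$ whose only nonzero entries are
\begin{gather*}
J(y,y)=\nu\prod_j\frac{c_jd_j}{y_j(y_j+1)},\\
J(y,y+e_i)=\left(\frac{(\nu^2-u^2)\prod_j(u^2-c_j^2)(u^2-d_j^2)}
{u^2(4u^2-1)\prod_{j\ne i}(u^2-y_j^2)(u^2-(y_j+1)^2)}\right)^{1/2},
\qquad u=y_i+1,
\end{gather*}
and their transposes. The radicand is positive by the proof of Lemma
\ref{gauge}. We first remove the square roots. Let
$$g(u)=(u+\nu)\prod_{j=1}^r(u+c_j)(u-d_j),\qquad
\pi_i(y)=\prod_{j\ne i}(y_i-y_j)(y_i+y_j+1).$$
The residues of $g(u)/\big(u\,\omega_y(u-1)\big)$ at $u=y_i+1$, $u=-y_i$ and
$u=0$ are, respectively,
$$A_i^+(y)=\frac{g(y_i+1)}{(y_i+1)(2y_i+1)\pi_i(y)},\qquad
A_i^-(y)=\frac{g(-y_i)}{y_i(2y_i+1)\pi_i(y)},\qquad J(y,y).$$
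Define
$$(\cX p)(y)=J(y,y)\,p(y)+\sum_{i=1}^r
\big(A_i^+(y)\,p(y+e_i)+A_i^-(y)\,p(y-e_i)\big).$$
Since $g(d_{i-1})=g(-c_i)=0$, the coefficient $A_i^\pm(y)$ vanishes when
$y\in\cB$ and $y\pm e_i\notin\cB$. So $\cX$ acts on functions on $\cB$, and we
regard it as a matrix.

\begin{lem}\label{gauge}
We have $J=S\cX S^{-1}$, where $S$ is diagonal with entries
$(-1)^{[y-c]}w(y)^{1/2}$ and
$$w(y)=\Delta(y)\prod_i\Big((2y_i+1)\prod_{c_i<u\le y_i}\frac{g(u)}{g(-u)}\Big).$$
\end{lem}
\begin{proof}
Let $y,y+e_i\in\cB$ and $u=y_i+1$. By \eqref{hyp}, both $g(u)$ and $g(-u)$ have
sign $(-1)^i$, while $\pi_i$ has sign $(-1)^{i-1}$ on $\cB$. Thus $A_i^+(y)$
and $A_i^-(y+e_i)$ are negative, and $w>0$. The product of these two
coefficients is the radicand in $J(y,y+e_i)$, and their quotient is
$w(y+e_i)/w(y)$. The lemma follows.
\end{proof}

For $\beta\in\cB$ consider the polynomial in $y$
$$p_\beta(y)=\prod_{k=1}^r\ \prod_{c_k\le u<\beta_k}\omega_y(u).$$
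Let $H$ be the diagonal matrix with entries
$\varepsilon(\beta)=\nu+b+2[\beta-c]$. Let $Y$ be the matrix whose only nonzero
entries are
$$Y(\beta-e_k,\beta)=f(\beta_k)\prod_{j\ne k}\frac{\beta_k+\beta_j}{\beta_k-\beta_j}
\qquad(\beta_k>c_k).$$

\begin{prop}\label{triang}
For every $\beta\in\cB$,
$$\cX p_\beta=\varepsilon(\beta)\,p_\beta
-2\sum_{k:\,\beta_k>c_k}Y(\beta-e_k,\beta)\,p_{\beta-e_k}.$$
\end{prop}
\begin{proof}
Both sides are rational in $y$, so we may take $y\in\CC^r$ generic. Let
$$h(u)=\prod_k\frac{(u-c_k)(u+\beta_k)}{(u+c_k)(u-\beta_k)}.$$
Then $h(0)=1$ and $h(-u)=1/h(u)$. The product defining $p_\beta$ telescopes
under a shift of $y_i$, and gives
$$\frac{p_\beta(y+e_i)}{p_\beta(y)}=h(y_i+1),\qquad
\frac{p_\beta(y-e_i)}{p_\beta(y)}=h(-y_i).$$
Therefore $(\cX p_\beta)(y)/p_\beta(y)$ is the sum of the residues at $0$, at
the $y_i+1$ and at the $-y_i$ of
$$\frac{g(u)h(u)}{u\,\omega_y(u-1)}=
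\frac{f(u)}{u\,\omega_y(u-1)}\prod_k\frac{u+\beta_k}{u-\beta_k}.$$
At infinity this function is $1+\varepsilon(\beta)/u+O(u^{-2})$, so the sum of
all its residues is $\varepsilon(\beta)$. Its remaining poles are the
$\beta_k$, with residues
$$\frac{2f(\beta_k)}{\omega_y(\beta_k-1)}
\prod_{j\ne k}\frac{\beta_k+\beta_j}{\beta_k-\beta_j}.$$
This residue is zero if $\beta_k=c_k$. Otherwise
$p_\beta(y)/\omega_y(\beta_k-1)=p_{\beta-e_k}(y)$, and the proposition follows.
\end{proof}

For $y\in\cB$ we have $p_y(y)\ne0$, and $p_\beta(y)=0$ unless $\beta\le y$. So
$p_\beta(y)=p_y(y)L(y,\beta)$, where $L$ is the unitriangular matrix
$$L(y,\beta)=\prod_k\ \prod_{\beta_k\le u<y_k}\omega_y(u)^{-1}\qquad(\beta\le y).$$

\begin{lem}\label{inverse}
The inverse of $L$ is the matrix $R$, supported on $\alpha\ge y$, with
$$R(\alpha,y)=\frac{\Delta(\alpha)}{\Delta(y)}
\prod_k\ \prod_{y_k<u\le\alpha_k}\omega_y(u)^{-1}.$$
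\end{lem}
\begin{proof}
Clearly $(RL)(\alpha,\alpha)=1$, and $(RL)(\alpha,\beta)=0$ unless
$\beta\le\alpha$. Let $\beta\le\alpha$ and $\beta\ne\alpha$. Put
$\xi(u)=u(u+1)$ and $I_k=\{\beta_k,\beta_k+1,\dots,\alpha_k\}$, and let $I$ be
the union of the $I_k$. The polynomial $\Pi(x)=\prod_{u\in I}(\xi(u)-x)$ has
simple roots and degree at least $r+1$. Since
$\omega_y(u)=\prod_i(\xi(u)-\xi(y_i))$, for $\beta\le y\le\alpha$ we have
$$\prod_{u\in I\setminus\{y_1,\dots,y_r\}}\omega_y(u)
=\pm\,\Delta(y)^{-2}\prod_i\Pi'(\xi(y_i)),$$
with a sign independent of $y$. Also $\Delta(y)=\det(\xi(y_i)^{r-j})$. Hence
$$(RL)(\alpha,\beta)=\pm\Delta(\alpha)\sum_{\beta\le y\le\alpha}
\frac{\Delta(y)}{\prod_i\Pi'(\xi(y_i))}
=\pm\Delta(\alpha)\det\Bigg(\sum_{u\in I_i}
\frac{\xi(u)^{r-j}}{\Pi'(\xi(u))}\Bigg)_{i,j}.$$
The entries of the $j$th column add up to the sum of all residues of
$x^{r-j}/\Pi(x)$, which is $0$. So the determinant vanishes.
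\end{proof}

\begin{lem}\label{exp}
The matrix $e^{zY}$ is supported on $\beta\le\alpha$, where its entries are
$z^{[\alpha-\beta]}E(\beta,\alpha)$ with
$$E(\beta,\alpha)=\prod_{j<k}(\beta_j+\beta_k+1)_{\alpha_j+\alpha_k-\beta_j-\beta_k}
\prod_k\ \prod_{\beta_k<u\le\alpha_k}\frac{f(u)}{\prod_j(u-\beta_j)}.$$
\end{lem}
\begin{proof}
Let $\mathcal E(z)$ be the matrix described in the statement. Then
$\mathcal E(0)=I$, so it suffices to show that $\mathcal E'=\mathcal EY$. If
$\alpha_k>\beta_k$, then
$$E(\beta,\alpha-e_k)\,Y(\alpha-e_k,\alpha)=E(\beta,\alpha)\,
\frac{\prod_j(\alpha_k-\beta_j)}{\prod_{j\ne k}(\alpha_k-\alpha_j)}.$$
If $\alpha_k=\beta_k$, the right side is zero. The fractions on the right are
the residues of $\prod_j(u-\beta_j)/(u-\alpha_j)$, so their sum over $k$ is
$[\alpha-\beta]$, as required.
\end{proof}

If $c_r\in\{0,-\frac12\}$, we define $J$ by a limit. Add $\epsilon>0$ to all
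the $c_j$ and to $d_0,\dots,d_{r-1}$, which translates $\cB$, and let
$\epsilon\to0$ with $d_r$ fixed. Only the following two factors are
indeterminate at $\epsilon=0$:
\begin{equation}\label{limits}
\frac{c_r}{y_r}=1\quad(y_r=c_r\to0),\qquad
\frac{u^2-c_r^2}{4u^2-1}=\frac1{2c_r+3}\to\frac12\quad(u=c_r+1\to\tfrac12).
\end{equation}
So the limit exists, and its entries $J(y,y+e_i)$ are still positive.

\begin{prop}\label{entry}
Assume only \eqref{hyp}. The eigenvalues of $J$ are the $\varepsilon(\beta)$,
and for $y\in\cB$
$$t^{J/2}(y,y)=\sum_{\substack{\alpha,\beta\in\cB\\\beta\le y\le\alpha}}
C(\alpha,\beta)\,t^{\varepsilon(\beta)/2}(1-t)^{[\alpha-\beta]}.$$
\end{prop}
\begin{proof}
First let $c_r\notin\{0,-\frac12\}$, and put
$S_1=S\,\mathrm{diag}(p_y(y))$. Lemma \ref{gauge}, Proposition \ref{triang} and
Lemma \ref{inverse} give $J=S_1L(H-2Y)RS_1^{-1}$. This yields the eigenvalues.
Since $t^{H/2}Y=t^{-1}Yt^{H/2}$, the matrix $V(t)=t^{H/2}e^{(1-t)Y}$ satisfies
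$tV'=(\frac12H-Y)V$ and $V(1)=I$. Therefore
\begin{equation}\label{factor}
t^{J/2}=S_1\,L\;t^{H/2}\,e^{(1-t)Y}R\;S_1^{-1}.
\end{equation}
The matrix $S_1$ cancels in diagonal entries, and
$L(y,\beta)E(\beta,\alpha)R(\alpha,y)=C(\alpha,\beta)$. This proves the
formula. The cases $c_r\in\{0,-\frac12\}$ follow by letting $\epsilon\to0$,
because the denominators in \eqref{C} do not vanish in the limit.
\end{proof}

\section{The spherical functions}\label{proof1}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides are analytic on $(0,2)$. Their Taylor coefficients at $t=1$ are
polynomials in $\nu$, by Proposition \ref{euler} and \eqref{F}. So we may
assume that $\nu$ is integral.

Put $d_0=-\nu$. Each pair in $\cS$ then gives data satisfying \eqref{hyp}, with
$y\in\cB$. The terms of \eqref{F} with $\alpha_1\ge d_0$ contain the factor
$f(d_0)=0$. Hence Proposition \ref{entry} says that
$\Psi(t)=t^{J/2}(y,y)$. In view of \eqref{diag}, it remains to compare $J$ with
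$X$.

Let $n$ be odd. By the branching rules, $\kappa\mapsto\eta$ maps the basis of
$\Hom_M(V_{\sigma'},W)$ onto $\cB$. For every $j$ we have
$\{c_j^2,d_j^2\}=\{\lambda_j^2,\mu_j^2\}$ and $c_jd_j=\lambda_j\mu_j$. So
\eqref{GT1} and \eqref{GT2} say that $X=J$. This includes the case $c_r=0$,
where $d_r=0$ and both diagonals vanish.

Let $n$ be even. Changing the sign of $\kappa_r$ is an involution
$\kappa\mapsto\bar\kappa$ of the basis. It replaces $\eta_r$ by $-1-\eta_r$,
and by \eqref{GT1} it commutes with $X$. Its two eigenspaces have orthonormal
bases made of the vectors $(\kappa\pm\bar\kappa)/\sqrt2$ with $\kappa_r>0$,
together with the $\kappa$ with $\kappa_r=0$ in the even one. For every pair in
$\cS$ we have
$$\frac{(u^2-c_r^2)(u^2-d_r^2)}{u^2(4u^2-1)}=\frac14.$$
So the off-diagonal entries of $J$ agree with \eqref{GT1}, except in the second
case of \eqref{limits}, where they carry an extra factor $\sqrt2$.

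Suppose that $\tau_r$ is an integer. In the even eigenspace
$\eta_r\ge-\frac12$, and the entries joining $\kappa_r=0$ to $\kappa_r=1$ are
multiplied by $\sqrt2$. There $X$ is the matrix $J$ of the pair $(-\frac12,0)$.
In the odd eigenspace $\eta_r\ge\frac12$, and, if $\tau_r\ne0$, $X$ is the
matrix $J$ of the pair $(\frac12,0)$.

Suppose that $\tau_r\in\frac12+\ZZ$. In both eigenspaces $\eta_r\ge0$. At
$\eta_r=0$ the matrix $X$ acquires the diagonal entry
$$\pm X(\kappa,\bar\kappa)=\pm\frac{|\nu|}2\prod_{j<r}
\frac{\lambda_j\mu_j}{\eta_j(\eta_j+1)}.$$
By the first case of \eqref{limits}, the two restrictions of $X$ are the
matrices $J$ of the pairs $(0,\mp\frac12)$.

Finally, if $\tau_r=0$ the basis vector $\tau$ is the even basis vector with
label $y$. If $\tau_r\ne0$, it is the sum or the difference of the two basis
vectors with label $y$, divided by $\sqrt2$. In either case $t^{X/2}(\tau,\tau)$
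is the average of $t^{J/2}(y,y)$ over $\cS$.
\end{proof}

\begin{remark}\label{spheres}
For integral $\nu$ the sum \eqref{F} is finite. Putting $t=e^{2i\theta}$, we
obtain all irreducible spherical functions of $(\Spin(n+1),\Spin(n))$, of every
type. Formula \eqref{factor} also gives the entries between different
$K$-types, that is, all the Wigner $d$-functions of $\Spin(n+1)$. When
$c_r\in\{0,-\frac12\}$ one uses the limit of $S_1/\sqrt{2c_r+1}$, which is
finite and invertible.
\end{remark}

\section{The hypergeometric form}\label{proof2}

We work with power series in $z$ over the field $\CC(\nu)$. For
$a'\in\nu+\CC$, $b'>0$ and a nonzero polynomial $Q$ over this field, let
$$\mathcal F(a',b';Q)=\sum_{j\ge0}\frac{(a')_j(b')_j}{j!\,(\gamma)_j}\,Q(j)\,z^j.$$

\begin{lem}\label{contig}
Each of the series
$$\mathcal F(a'+1,b';Q),\qquad\mathcal F(a',b'+1;Q),\qquad
(1-z)\,\mathcal F(a'+1,b'+1;Q)$$
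has the form $\mathcal F(a',b';\tilde Q)$ with $\deg\tilde Q=\deg Q+1$. The
leading coefficient is multiplied, respectively, by
$$\frac1{a'},\qquad\frac1{b'},\qquad\frac{a'+b'-\gamma+1+\deg Q}{a'b'}.$$
\end{lem}
\begin{proof}
Comparing coefficients, $\tilde Q(j)$ is, respectively,
$$\frac{a'+j}{a'}\,Q(j),\qquad\frac{b'+j}{b'}\,Q(j),\qquad
\frac{(a'+j)(b'+j)Q(j)-j(\gamma+j-1)Q(j-1)}{a'b'}.$$
In the last expression the terms of degree $\deg Q+2$ cancel, and the next
coefficient is as stated. It is not zero in $\CC(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Fix a pair in $\cS$. By \eqref{bdelta}, the integers $q\equiv b-\rho\pmod2$
with $\delta\le q\le2\tau_1-\delta'$ are the numbers $q(m)=b-\rho+2m$, for
$0\le m\le D$.

Let $\nu$ be integral. The Gauss functions in Proposition \ref{euler} are then
polynomials, so that proposition and Theorem \ref{main} both write $\varphi$ as
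a finite sum of powers of $t$. Compare the powers with exponent in
$\frac12(\nu+b)+\ZZ$. Since $\nu+\rho+\tau_1=a+D$, we get
\begin{equation}\label{Fw}
F(z)=\#\cS\sum_{m,m'=0}^Dw_{q(m),q(m')}\,(1-z)^{m'}\,
\Gauss(a+D,\,b+m+m';\,\gamma;\,z).
\end{equation}
The coefficients of both sides are polynomials in $\nu$, so \eqref{Fw} holds
for all $\nu$.

Apply to the $(m,m')$ term the third rule of Lemma \ref{contig} $m'$ times, the
first rule $D-m'$ times, and the second rule $m$ times. The result is
$\mathcal F(a,b;Q_{m,m'})$ with $\deg Q_{m,m'}=D+m$. Hence
$F=\mathcal F(a,b;Q)$ with $\deg Q\le2D$.

By the same lemma, the leading coefficient of $Q_{D,m'}$ is a polynomial in
$\nu$ of degree exactly $m'$, divided by $(a)_D$. These $D+1$ rational
functions are linearly independent over $\CC$. So $\deg Q=2D$ as soon as
$w_{q(D),q(m')}\ne0$ for some $m'$.

To find such an $m'$, take $\nu$ integral again. The largest eigenvalue of $J$
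is
$$\nu+b+2\sum_{j=1}^r(d_{j-1}-c_j-1)=\nu+b-2a.$$
The box $\cB$ is connected and the entries $J(y,y+e_i)$ are positive. By the
Perron--Frobenius theorem, the corresponding eigenvector has no zero
coordinate. Since $J$ is symmetric and $t^{(\nu+b)/2}F(1-t)=t^{J/2}(y,y)$, the
polynomial $F$ has degree exactly $-a$. The $(m,m')$ term of \eqref{Fw} has
degree at most $m'-a-D$. So $w_{q(m),q(D)}\ne0$ for some $m$, and as $w$ is
Hermitian we conclude that $\deg Q=2D$. Since $Q(0)=1$, we have
$Q(j)=\prod_m(1+j/s_m)$ for all but finitely many $\nu$. This proves (ii).

For (i), use Newton's formula
$$Q(j)=\sum_{m=0}^{2D}\binom jm\sum_{l=0}^m(-1)^{m-l}\binom mlQ(l)$$
and the identity
$$\sum_j\frac{(a)_j(b)_j}{j!\,(\gamma)_j}\binom jmz^j=
\frac{(a)_m(b)_m}{m!\,(\gamma)_m}\,z^m\,\Gauss(a+m,b+m;\gamma+m;z).$$
Substituting $Q(l)=l!\,(\gamma)_lF_l/((a)_l(b)_l)$ gives the stated formula
over $\CC(\nu)$. Its coefficients are polynomials in $\nu$, so it holds for
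every $\nu$. Its right side is analytic for real $z<1$, and $\varphi$ is
analytic for $t>0$, which gives the last assertion of (i).
\end{proof}

\section{Some examples and the conjecture for $n=3$}\label{examples}

\noindent{\bf The case $D=0$.} Here $F=\Gauss(a,b;\gamma;z)$. For trivial
$\tau$ this is the zonal function
$$\varphi(t)=t^{(\nu+\rho)/2}\,\Gauss(\nu+\rho,\rho;2\rho;1-t).$$

\medskip\noindent{\bf The case $n=5$, $\tau=\sigma=\sigma'=(1,0)$.} We have
$y=c=d=(2,0)$ and $D=1$. Formula \eqref{C} gives $F_1=(\nu+2)/2$ and
$F_2=(\nu+3)(17\nu+33)/112$. Thus
$$\varphi(t)=t^{(\nu+2)/2}\sum_{j\ge0}\frac{(\nu+2)_j(2)_j}{j!\,(6)_j}
\Big(1+\frac j2+\frac{(\nu+1)\,j(j-1)}{16(\nu+2)}\Big)(1-t)^j.$$

\medskip\noindent{\bf The case $n=3$.} Now $r=1$ and $y=\tau=\ell/2$. Dropping
subscripts,
$$C(\alpha,\beta)=(-1)^{y-\beta}\,\frac{(2y+1)\,(\beta+\nu+1)_{\alpha-\beta}\,
(\beta-c+1)_{\alpha-\beta}\,(\beta-d+1)_{\alpha-\beta}}
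{(\alpha-\beta)!\,(y-\beta)!\,(\alpha-y)!\,(\beta+y+1)_{\alpha-\beta+1}}.$$
In \cite{GPT} the spherical functions of type $\ell$ are labelled by $p\in\CC$
and $0\le k\le\ell$. With $X=\frac12\mathrm{diag}(1,-1)$, the value at
$t^{-X/2}$ on the weight $\ell/2-i$ is written there as
$t^{-(\ell-2i)/4}h_i(t)$. By \cite[Proposition 6.11]{GPT}, the label $(p,k)$
corresponds to
$$\sigma=k-\ell/2,\qquad\nu=2p-1+k-\ell/2.$$
The Weyl element changes the signs of $X$ and of the weights of $M$. So
$h_i(t)=t^{(\ell-2i)/4}\varphi(t)$ with $\sigma'=i-\ell/2$. The following
statement is Conjecture 7.1 of \cite{GPT}, in the explicit form given there.

\begin{cor}\label{conj}
Let $m=\min(i+k,\ell)$. For all but finitely many $p$ there are nonzero numbers
$s_1,\dots,s_m$ such that
$$h_i(t)=t^{p+k-i}\,{}_{m+2}F_{m+1}\left(\begin{matrix}
1,\,2p+k-i,\,s_1+1,\dots,s_m+1\\\ell+2,\,s_1,\dots,s_m\end{matrix};1-t\right).$$
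\end{cor}
\begin{proof}
Let $u=\max(i-k,0)$ and $v=\max(i+k-\ell,0)$. From $c-d=|i-k|$ and
$c+d=|i+k-\ell|$ we find
$$a=2p+k-i+u+v,\qquad b=1+k-i+2u,\qquad\gamma=\ell+2,\qquad D=i-u-v.$$
Also $h_i(t)=t^{p+k-i}(1-z)^uF(z)$, where $z=1-t$. Start from Theorem
\ref{hyper}(ii). Apply the third rule of Lemma \ref{contig} $u$ times, the
first rule $v$ times, and the second rule $k-i+u$ times. This gives
$(1-z)^uF=\mathcal F(2p+k-i,1;\tilde Q)$, with $\tilde Q(0)=1$ and
$$\deg\tilde Q=2D+u+v+(k-i+u)=i+k-v=m.$$
Take for $-s_1,\dots,-s_m$ the roots of $\tilde Q$.
\end{proof}

Exceptional values of $p$ do occur. For $\ell=i=1$, $k=0$ and $p=\frac12$, the
right side in Corollary \ref{conj} reduces to $t^{-1/2}$, whereas
$h_1(t)=t^{1/2}\,\Gauss(1,2;3;1-t)$. Theorems \ref{main} and \ref{hyper}(i)
have no exceptions. Note also that the order $2D=2\min(i,k,\ell-i,\ell-k)$ in
Theorem \ref{hyper} never exceeds the conjectured order $m$.

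\section{The bispectral property}\label{bisp}

The recursion below is known for the compact dual \cite{KPR,HP}, and we only
continue it in $\nu$. We include it because it settles the other conjecture of
\cite{GPT}.

\begin{prop}\label{rec}
The function $(t^{1/2}+t^{-1/2})\,\Phi_{\sigma,\nu}(t^{X/2})$ is a linear
combination, with coefficients rational in $\nu$ and independent of $t$, of the
values at $t^{X/2}$ of the following functions: $\Phi_{\sigma,\nu\pm1}$, the
$\Phi_{\sigma\pm e_j,\nu}$ with $\sigma\pm e_j\subset\tau$, and, if $n$ is
even, $\Phi_{\sigma,\nu}$.
\end{prop}
\begin{proof}
Let $\nu$ be integral with $\Lambda>\tau_1$. Compress the action of $t^{X/2}$
on $W_{\sigma,\nu}\otimes\CC^{n+1}$ to $V_\tau\otimes v_0$. The result is
$\frac12(t^{1/2}+t^{-1/2})\Phi_{\sigma,\nu}(t^{X/2})$. The tensor product is
multiplicity free, and its constituents that contain $\tau$ are among the
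modules with the listed parameters. So a relation of the stated form holds at
this $\nu$. The listed functions are linearly independent at this $\nu$, since
they belong to inequivalent irreducible modules.

All Taylor coefficients at $t=1$ are polynomials in $\nu$. Considering minors,
we see that the listed functions are independent over $\CC(\nu)$, and that they
become dependent when the function in the statement is added.
\end{proof}

For $n=3$ let $\Phi(t,p)$ be the matrix whose $k$th row is
$(h_0,\dots,h_\ell)$ for the label $(p,k)$. The parameters listed in
Proposition \ref{rec} become $(p\pm\frac12,k)$, $(p-\frac12,k+1)$ and
$(p+\frac12,k-1)$. Thus
$$(t^{1/2}+t^{-1/2})\,\Phi(t,p)=A'_p\,\Phi(t,p-\tfrac12)+C'_p\,\Phi(t,p+\tfrac12),$$
with $A'_p$ upper bidiagonal and $C'_p$ lower bidiagonal. Using this twice, we
obtain
$$(t+t^{-1})\,\Phi(t,p)=A_p\Phi(t,p-1)+B_p\Phi(t,p)+C_p\Phi(t,p+1).$$
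The three matrices are rational in $p$. Here $A_p$ is upper triangular and
$C_p$ is lower triangular, each with three diagonals, and $B_p$ is tridiagonal.
This is Conjecture 9.1 of \cite{GPT}.

\end{document}
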